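# The law of large permanents by row expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the law of large permanents for ergodic $\mathbb N^2$-actions, conjectured by Bochi, Iommi and Ponce and due to Balogh and Nguyen. The main observation is that the scaling mean approximately satisfies the row expansion of the permanent. A single induction then gives the upper and lower bounds together. The proof uses neither the van der Waerden inequality nor Bregman's inequality.

## 1. Introduction

Let $S,T$ be commuting measure-preserving maps of a probability space $(\Omega,\mathcal A,\mathbb P)$. Let $\mathcal A_1$ and $\mathcal A_2$ be the $\sigma$-algebras of $S$-invariant and $T$-invariant sets, modulo null sets. Assume that the $\mathbb N^2$-action is ergodic, meaning that $\mathcal A_1\cap\mathcal A_2$ is trivial.

The *permanental mean* of a positive $n\times n$ matrix is
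$$\operatorname{pm}(A)=\Big(\frac{\operatorname{per}A}{n!}\Big)^{1/n}.$$
The *scaling mean* of a positive function $f$ is
$$\operatorname{sm}(f)=\inf_{u,v}\frac{\mathbb E[ufv]}{\exp(\mathbb E\log u)\exp(\mathbb E\log v)},\tag{1}$$
where $u>0$ is $\mathcal A_1$-measurable, $v>0$ is $\mathcal A_2$-measurable, and $\log u,\log v\in L^1$. Put
$$\Box_nf(\omega)=\big(f(S^iT^j\omega)\big)_{0\le i,j<n}.$$

**Theorem.** *If $\log f\in L^\infty$, then $\operatorname{pm}(\Box_nf(\omega))\to\operatorname{sm}(f)$ for almost every $\omega$.*

### Previous work

Bochi, Iommi and Ponce [3] proved the theorem for products of two ergodic systems and conjectured the general case. The general case is the main theorem of Balogh and Nguyen [1], whose proof is the only earlier one I know.

Their proof imports four results:

- the Egorychev–Falikman theorem [7, 8], formerly van der Waerden's conjecture;
- Bregman's inequality [4];
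- the functional Sinkhorn decomposition of [3];
- an $L^1$-continuity estimate for permanental means, also from [3].

It connects these by two further constructions. One repairs an almost doubly stochastic matrix, and the other reduces the upper bound to $0$–$1$ matrices by an extremal shifting argument.

Finer asymptotics for permanents are known in other settings. McCullagh [13] gave a determinantal approximation for doubly stochastic matrices with moderate entries. Duan, Lyu and Powell [6] obtained a Fredholm determinant formula for matrices with a continuous limiting profile. We do not use these results.

### What is new

The contribution is a proof of the full theorem that needs none of the four imported results and neither construction. Its only tools beyond elementary probability are:

- Birkhoff's ergodic theorem for a single map;
- the fact that a continuous convex function attains its minimum on a nonempty closed bounded convex subset of a Hilbert space.

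The new step is in Section 3. Suppose all row and column means of a matrix equal $1$, and delete one row and one column. The row and column means move by $O(1/n)$, but the scaling mean moves by only $O(1/n^2)$. Hence $n!\operatorname{sm}(A)^n$ obeys the same recursion as $\operatorname{per}A$, up to a factor $e^{O(1/n)}$.

The estimate behind this step, Lemma 1(b), also applies directly to the ergodic matrices, so they need no repair. We obtain almost everywhere convergence directly. By comparison, the reduction at the end of §2 of the arXiv version of [1] allows exceptional sets depending on $n$, which by itself gives convergence in probability.

### Sources of ideas

Lemma 1(a) is Sinkhorn scaling [14], in the functional form of [3]. We prove it by minimization, as in [12], with an a priori bound familiar from entropic optimal transport [5]. Lemma 1(b) is a strong convexity estimate of a kind standard in matrix scaling; see [9]. Following a scaling quantity through an induction recalls Gurvits's proof of the van der Waerden bound [10], which rests on stable polynomials. Rescaling successive minors appears in the sampling algorithm of Beichl and Sullivan [2]. The tail supremum in Section 4 is Maker's device [11].

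## 2. A scaling lemma

In this section $\mathcal A_1,\mathcal A_2$ are any two **independent** sub-$\sigma$-algebras of a probability space. Write $\mathbb E_1,\mathbb E_2$ for the conditional expectations.

Call a pair $(x,y)$ *admissible* if $x\in L^1(\mathcal A_1)$, $y\in L^1(\mathcal A_2)$ and $\mathbb Ex=\mathbb Ey=0$. Normalizing $u$ and $v$ in (1) gives
$$\operatorname{sm}(f)=\inf_{(x,y)\text{ admissible}}\Phi(x,y),\qquad \Phi(x,y)=\mathbb E[fe^{x+y}].$$
Define the *imbalance* of $f$ by
$$\Delta(f)=\mathbb E\big[(\mathbb E_1f-1)^2\big]+\mathbb E\big[(\mathbb E_2f-1)^2\big].$$

**Lemma 1.** *Suppose $|\log f|\le L$. Then $|\log\operatorname{sm}(f)|\le L$, and the following hold.*

*(a) There is an admissible pair with $|x|,|y|\le 2L$ such that $g=fe^{x+y}/\operatorname{sm}(f)$ satisfies $\mathbb E_1g=\mathbb E_2g=1$. In particular, $|\log g|\le 6L$.*

*(b) $0\le \mathbb Ef-\operatorname{sm}(f)\le e^{5L}\Delta(f)$.*

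*Proof.* By independence, $\Phi(x,y)\ge e^{-L}\,\mathbb Ee^x\,\mathbb Ee^y$. Both expectations are at least $1$ by Jensen's inequality. Therefore
$$e^{-L}\le\operatorname{sm}(f)\le\Phi(0,0)=\mathbb Ef\le e^L.$$
This proves the first assertion and the left inequality in (b).

(a) Suppose $\Phi(x,y)<\infty$, so that $\mathbb Ee^y<\infty$. By independence, $w=\mathbb E_1[fe^y]$ lies between the constants $e^{-L}\mathbb Ee^y$ and $e^{L}\mathbb Ee^y$. Jensen's inequality gives
$$\Phi(x,y)=\mathbb E[we^x]\ge\exp(\mathbb E\log w).$$
Equality holds exactly when $we^x$ is constant, that is, when $x=\mathbb E\log w-\log w$. This best choice of $x$ satisfies $|x|\le2L$.

Optimizing first $x$ and then $y$ in this way, we may restrict the infimum to admissible pairs with $|x|,|y|\le 2L$. These form a closed bounded convex subset of $L^2\times L^2$, on which $\Phi$ is convex and continuous. So the infimum is attained there.

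At a minimizer, $x$ is the best choice for $y$. Hence $\mathbb E_1[fe^{x+y}]=we^x$ is constant, and it equals its mean $\operatorname{sm}(f)$. The same argument applies to $\mathbb E_2$.

(b) Put $\delta=e^{-5L}/2$. Taylor's theorem gives $fe^t\ge f+ft+\delta t^2$ for $|t|\le4L$. Take $t=x+y$ at the minimizer and integrate. Since $\mathbb Ex=\mathbb Ey=\mathbb E[xy]=0$,
$$\operatorname{sm}(f)\ge\mathbb Ef+\mathbb E\big[(\mathbb E_1f-1)x+\delta x^2\big]+\mathbb E\big[(\mathbb E_2f-1)y+\delta y^2\big].$$
Now apply $st+\delta t^2\ge-s^2/(4\delta)\ge-e^{5L}s^2$ inside each bracket. ∎

## 3. Row expansion

Regard an $n\times n$ matrix $A$ as a function on $\{1,\dots,n\}^2$ with the uniform measure. The two coordinates generate independent $\sigma$-algebras, so Section 2 applies. Here $\mathbb EA$ is the mean entry, which we write as $\overline A$. The conditional expectations are the row means and the column means.

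**Lemma 2.** *For each $L$ there is $C=C(L)$ such that every $n\times n$ matrix with $|\log a_{ij}|\le L$ satisfies*
$$n^{-C}\le R(A):=\frac{\operatorname{per}A}{n!\,\operatorname{sm}(A)^n}\le n^C.$$

*Proof.* By (1), multiplying a row or column by $t>0$ multiplies $\operatorname{sm}(A)^n$ by $t$. It does the same to $\operatorname{per}A$. Thus $R$ is invariant under row and column scaling.

We prove by induction that
$$|\log R(A)|\le C\sum_{k=2}^n\frac1k,\tag{2}$$
which suffices because the sum is at most $\log n$. For $n=1$ we have $R(A)=1$.

Let $n\ge2$. By Lemma 1(a), $A$ can be scaled to a matrix $G$ with all row and column sums equal to $n$ and with $|\log g_{ij}|\le6L$. Lemma 1(b) gives $\operatorname{sm}(G)=1$.

Let $A^{(j)}$ and $G^{(j)}$ be obtained by deleting row $1$ and column $j$. They are scalings of each other, so $R(G^{(j)})=R(A^{(j)})$. Expanding $\operatorname{per}G$ along its first row gives
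$$R(A)=\frac{\operatorname{per}G}{n!}=\sum_{j=1}^n\frac{g_{1j}}n\,\operatorname{sm}(G^{(j)})^{n-1}\,R(A^{(j)}).\tag{3}$$

In what follows, implied constants depend only on $L$. The row and column means of $G^{(j)}$ are
$$\frac{n-g_{ij}}{n-1}\quad(i\ne1)\qquad\text{and}\qquad\frac{n-g_{1k}}{n-1}\quad(k\ne j).$$
All of them are $1+O(1/n)$, so $\Delta(G^{(j)})=O(n^{-2})$. The mean entry is
$$\overline{G^{(j)}}=\frac{n^2-2n+g_{1j}}{(n-1)^2}=1+\frac{g_{1j}-1}{(n-1)^2}=1+O(n^{-2}).$$
Lemma 1, with $6L$ in place of $L$, now gives $\operatorname{sm}(G^{(j)})=1+O(n^{-2})$ and $\operatorname{sm}(G^{(j)})\ge e^{-6L}$. So there is $C=C(L)$ such that, for all $n\ge2$,
$$e^{-C/n}\le\operatorname{sm}(G^{(j)})^{n-1}\le e^{C/n}.$$

The weights $g_{1j}/n$ in (3) are positive and sum to $1$. Therefore
$$|\log R(A)|\le \frac Cn+\max_j|\log R(A^{(j)})|.$$
Each $A^{(j)}$ is a submatrix of $A$, so it satisfies the hypothesis with the same $L$. The induction hypothesis gives (2). ∎

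## 4. Proof of the theorem

Return to the setting of Section 1, and let $|\log f|\le L$. Since $S$ and $T$ preserve measure, any property that holds almost everywhere holds at all the points $S^iT^j\omega$, for almost every $\omega$.

**Step 1: $\mathcal A_1$ and $\mathcal A_2$ are independent.** Let $u$ be bounded and $S$-invariant. Since the maps commute, the averages $\frac1n\sum_{j<n}u\circ T^j$ are $S$-invariant. Their Birkhoff limit $\mathbb E_2u$ is therefore invariant under both maps. By ergodicity $\mathbb E_2u=\mathbb Eu$, which proves independence.

**Step 2: scaling.** Take $x,y,g$ from Lemma 1(a), and put $B_n=\Box_ng(\omega)$. By invariance, $x(S^iT^j\omega)=x(T^j\omega)$ and $y(S^iT^j\omega)=y(S^i\omega)$. Thus $\Box_nf(\omega)$ is a row and column scaling of $B_n$, and
$$\operatorname{pm}(\Box_nf(\omega))=\operatorname{sm}(f)\,\operatorname{pm}(B_n)\,\exp\Big(-\frac1n\sum_{j<n}x(T^j\omega)-\frac1n\sum_{i<n}y(S^i\omega)\Big).$$
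By Birkhoff's theorem and Step 1, the two averages tend almost everywhere to $\mathbb E_2x=0$ and $\mathbb E_1y=0$. It remains to show that $\operatorname{pm}(B_n)\to1$ almost everywhere.

**Step 3: the imbalance of $B_n$ tends to zero.** The mean of column $j$ of $B_n$ is $h_n(T^j\omega)$, where $h_n=\frac1n\sum_{i<n}g\circ S^i$. By Birkhoff's theorem, $h_n\to\mathbb E_1g=1$ almost everywhere. So the bounded functions
$$d_N=\sup_{n\ge N}(h_n-1)^2$$
decrease to $0$ almost everywhere. Birkhoff's theorem for $T$ gives, for almost every $\omega$ and every $N$,
$$\limsup_{n\to\infty}\frac1n\sum_{j<n}\big(h_n(T^j\omega)-1\big)^2\le\lim_{n\to\infty}\frac1n\sum_{j<n}d_N(T^j\omega)=(\mathbb E_2d_N)(\omega).$$
As $N\to\infty$, the right side tends to $0$ almost everywhere by conditional dominated convergence. Exchanging $S$ and $T$ treats the row means. Hence $\Delta(B_n)\to0$ almost everywhere.

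**Step 4: conclusion.** The entries of $B_n$ lie in $[e^{-6L},e^{6L}]$. By Cauchy–Schwarz, $|\overline{B_n}-1|\le\Delta(B_n)^{1/2}\to0$. Lemma 1(b) then gives $\operatorname{sm}(B_n)\to1$. Finally, Lemma 2 gives
$$\Big|\log\frac{\operatorname{pm}(B_n)}{\operatorname{sm}(B_n)}\Big|\le C(6L)\,\frac{\log n}{n}\longrightarrow0.$$
So $\operatorname{pm}(B_n)\to1$ almost everywhere, and the theorem follows. ∎
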